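\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[fixed point subalgebras]
{Fixed point subalgebras of a vertex operator algebra
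with a unique simple ordinary module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the orbifold conjecture is false when rationality is
defined by ordinary modules. There is a strongly finitely generated
simple vertex operator algebra $V$, all of whose ordinary modules are
direct sums of copies of $V$, with an automorphism $\tau$ of order $3$
such that every complex number is the lowest weight of a simple
ordinary $V^\tau$-module. Complete reducibility fails for $V^\tau$ as
well. We also obtain a counterexample for each nontrivial finite group.
\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a vertex operator algebra and $G$ a finite group of
automorphisms of $V$. A guiding principle of orbifold theory, which
goes back to \cite{DVVV}, is that the fixed point subalgebra $V^G$
should be rational whenever $V$ is rational. If moreover $V$ is its own
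unique simple module, then each $g \in G$ should have exactly one
simple twisted module, and $V^G$ should be governed by a twisted
quantum double of $G$ (cf.\ \cite{DM}).

The meaning of this principle depends on the class of modules. In
\cite{FLM} a module has finite dimensional weight spaces; such a module
is now called ordinary. In early work such as \cite{HL}, rationality
means that there are finitely many simple ordinary modules, that every
ordinary module is semisimple, and that the fusion rules are finite.
Dong, Li, and Mason \cite{DLM1} require instead that every $\N$-graded
weak module be semisimple.

For the latter notion the principle was first verified in examples.
Tanabe and Yamada \cite{TY} treated $V_{\sqrt{2}A_2}$ with an
automorphism of order three and found exactly $30$ simple modules.
For a simple, self-dual, rational and $C_2$-cofinite $V$ of CFT type it
is now a theorem. Solvable groups were handled by Miyamoto \cite{Mi}
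and by Carnahan and Miyamoto \cite{CM}, and arbitrary finite groups by
McRae \cite{McR} and Riesen \cite{R} (see also \cite{DRW}). By
\cite[Theorem 1]{ZC}, the hypothesis of $C_2$-cofiniteness can even be
replaced by strong finite generation.

This paper shows that for the former notion the principle is false,
within the same class of strongly finitely generated, simple, self-dual
algebras of CFT type. For each $t \in \C \setminus \Q$ we consider such
an algebra $V = V(t)$ of central charge $-18$ with
$\Aut(V) \cong SO_4(\C)$. Every ordinary $V$-module is a direct sum of
copies of $V$ (Theorem \ref{thm:holo}). Nevertheless, $V^G$ has
infinitely many simple ordinary modules for every finite subgroup $G$
which is not central in $\Aut(V)$. For a certain $\tau$ of order three,
every complex number is the lowest weight of a simple ordinary
$V^\tau$-module, and some ordinary $V^\tau$-module is not semisimple
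(Theorem \ref{thm:main}). Furthermore, no automorphism $g \ne 1$ of
finite order has exactly one simple ordinary twisted module, in
contrast to the $C_2$-cofinite case \cite{DLM2}.

The algebra $V(t)$ itself is not new. It is a quantum Langlands kernel
algebra for $sl_2$ in the sense of Creutzig and Gaiotto \cite{CG}. Such
algebras were constructed by tensor categories in \cite{CKM, Mo}, and
from that point of view Theorem \ref{thm:holo} is the familiar
statement that a canonical algebra has no nontrivial local modules.
One-parameter families of highest weight modules for the closely
related affine superalgebra of type $D(2,1;\alpha)$ appear in
\cite{GS}. Our contribution concerns the twisted modules and the fixed
point subalgebras. These lie outside the Kazhdan--Lusztig categories,
so we construct $V(t)$ anew by free fields. The realization is adapted
from the one which Frenkel and Styrkas \cite{FS} gave for the regular
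representation.

We emphasize what is not proved here. The algebra $V(t)$ is not
rational in the sense of \cite{DLM1}. We do not decide whether, in the
absence of strong finite generation, rationality in that sense implies
$C_2$-cofiniteness or passes to $V^G$.

Section 2 collects the facts on twisted modules that we use. In Section
3 we construct $V(t)$ and determine its structure. Its ordinary modules
are classified in Section 4. Section 5 is devoted to the twisted
modules and the fixed point subalgebras.

\section{Preliminaries}
Our references are \cite{DLM1, LL}. We write
$Y(v,z) = \sum_n v_{(n)}z^{-n-1}$ and $L(n) = \om_{(n+1)}$, and
$\N = \{0,1,2,\ldots\}$. Let $g$ be an automorphism of order $T$ of a
vertex operator algebra $V$. If $gu = e^{2\pi\sqrt{-1}r/T}u$, then the
modes $u_{(m)}$ on a weak $g$-twisted module are indexed by
$m \in r/T + \Z$, and
\begin{equation}\label{eq:comm}
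[u_{(m)}, v_{(n)}] = \sum_{i \ge 0}\binom{m}{i}(u_{(i)}v)_{(m+n-i)}.
\end{equation}

\begin{definition}
A weak $g$-twisted $V$-module $M$ is called ordinary if it is the
direct sum of finite dimensional eigenspaces $M_\rho$ of $L(0)$ and if,
for each $\rho \in \C$, $M_{\rho - n/T} = 0$ for all large integers
$n$. We call $\rho$ a lowest weight of $M$ if $M_\rho \ne 0$ and
$M_{\rho - n/T} = 0$ for all integers $n > 0$.
\end{definition}

If $g \in G \subset \Aut(V)$, an ordinary $g$-twisted $V$-module is an
ordinary $V^G$-module by restriction.

\begin{lem}\label{lem:subquotient}
If $\rho$ is a lowest weight of an ordinary $g$-twisted module $M$,
then $M$ has a simple subquotient of lowest weight $\rho$.
\end{lem}

\begin{proof}
Choose a submodule $N$ for which $\dim N_\rho$ is positive and minimal.
We may assume that $N$ is generated by $N_\rho$. Then $N'_\rho = 0$ for
every proper submodule $N'$ of $N$. The quotient of $N$ by the sum of
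its proper submodules has the required property.
\end{proof}

\begin{thm}$($\cite[Section 5]{Li}$)$\label{thm:Li}
Let $V$ be of CFT type and let $h \in V_1$ satisfy $L(1)h = 0$ and
$h_{(1)}h = 2d_h\1$. Assume that $h_{(0)}$ is semisimple on $V$ and
that $g = \exp(2\pi\sqrt{-1}h_{(0)})$ has finite order. Set
\begin{equation*}
\Delta(z) = z^{-h_{(0)}}
\exp\Big(\sum_{n \ge 1}\frac{h_{(n)}}{n}(-z)^{-n}\Big).
\end{equation*}
Then for any weak $V$-module $M$, the operators $Y_M(\Delta(z)v,z)$
make $M$ a weak $g$-twisted module $M^{(h)}$. The weight operator of
$M^{(h)}$ is $L(0) - h_{(0)} + d_h$.
\end{thm}

We also need the following fact \cite[Section 4.7]{LL}. If $u$ is a
vector of a weak $V$-module $M$ with $L(-1)u = 0$, then
$v \mapsto v_{(-1)}u$ is a homomorphism of $V$-modules from $V$ to $M$.

\section{Vertex operator algebra $V(t)$}
Fix $t \in \C \setminus \Q$ and set
\begin{equation*}
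t_1 = t, \qquad t_2 = 4 - t, \qquad \kappa_i = 1/t_i, \qquad
k_i = \kappa_i - 2.
\end{equation*}
Note that $t_1$, $t_2$ and $r = t_1/t_2$ are not rational.

\subsection{Free fields}
Let $\mathfrak{h} = \C\vep_1 \op \C\vep_2$ with
$\la \vep_i,\vep_j \ra = \delta_{ij}t_i/2$, and let
$\mu = \vep_1 + \vep_2$. Since $\la\mu,\mu\ra = 2$, the space
$M(1) \ot \C[\Z\mu]$ is a vertex algebra with trivial cocycle, where
$M(1)$ is the Heisenberg vertex algebra of $\mathfrak{h}$. Let $F$ be
its tensor product with two $\be\ga$-systems, normalized by
$\be_i(z)\ga_j(w) \sim \delta_{ij}/(z-w)$. Products of fields are
normally ordered. The vector
\begin{equation*}
\om = \bar\om^1 + \bar\om^2, \qquad
\bar\om^i = \be_i\partial\ga_i + \kappa_i\vep_i^2 - \partial\vep_i
\end{equation*}
is a conformal vector of $F$ of central charge $-18$. The weights of
$\be_i$, $\ga_i$ and $\ee^\lambda$ are $1$, $0$ and
$\la\lambda,\lambda\ra/2 + \la\lambda,\mu\ra$, respectively.

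We have $F = \op_{j \in \Z}F^j$, where $F^j$ has a basis consisting of
the monomials in
\begin{equation}\label{eq:osc}
\be_i(-n), \quad \vep_i(-n) \quad (n \ge 1), \qquad
\ga_i(-n) \quad (n \ge 0)
\end{equation}
applied to $\ee^{j\mu}$. Each operator in \eqref{eq:osc} raises the
weight by $n$. The smallest weight in $F^j$ is $j(j+2)$, and the
corresponding weight space is $\C[\ga_1,\ga_2]\ee^{j\mu}$.

Put $b_i = 2\kappa_i\vep_i$. By Wakimoto's construction \cite{W} (cf.\
\cite[Chapter 11]{FB}), the vectors
\begin{equation*}
e_i = \be_i, \qquad h_i = -2\ga_i\be_i + b_i, \qquad
\bar f_i = -\ga_i^2\be_i + k_i\partial\ga_i + \ga_i b_i
\end{equation*}
satisfy the relations of $\widehat{sl}_2$ at level $k_i$, and their
Sugawara vector is $\bar\om^i$. For a vector $x$ of weight one we write
$x(n) = x_{(n)}$. The eigenvalue of $h_i(0)$ is called the
$h_i$-weight. It is $2$ on $\be_i$, $-2$ on $\ga_i$, and $\lambda_i$ on
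$\ee^\lambda$ for $\lambda = \lambda_1\vep_1 + \lambda_2\vep_2$.
Moreover,
\begin{equation}\label{eq:fbar}
\bar f_i(0)\ga_i^n\ee^\lambda = (\lambda_i - n)\ga_i^{n+1}\ee^\lambda.
\end{equation}

The vector $E = \ee^{-2\mu}$ has weight $0$. Following the pattern of
\cite{FS}, we set
\begin{equation*}
f_1 = \bar f_1 + \kappa_1\be_2E, \qquad
f_2 = \bar f_2 - \kappa_2\be_1E.
\end{equation*}

\begin{prop}\label{prop:currents}
The triples $e_i$, $h_i$, $f_i$, $i=1,2$, generate two commuting
actions of $\widehat{sl}_2$ of levels $k_1$ and $k_2$. Their Sugawara
vectors are
\begin{equation}\label{eq:sug}
\om^1 = \bar\om^1 + \be_1\be_2E, \qquad
\om^2 = \bar\om^2 - \be_1\be_2E.
\end{equation}
In particular, $\om = \om^1 + \om^2$.
\end{prop}

\begin{proof}
The fields $\be_1$, $\be_2$, $\be_1E$, $\be_2E$ commute with one
another and with themselves. The vector $\be_2E$ is annihilated by
$h_i(n)$ for $n>0$, and its $(h_1,h_2)$-weight is $(-2,0)$. The same
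holds for $\be_1E$ with the indices exchanged. Thus only the products
$f_i(z)f_j(w)$ need to be checked.

The product $\bar f_1(z)(\be_2E)(w)$ has only a simple pole, which
cancels that of $(\be_2E)(z)\bar f_1(w)$. Hence $f_1(z)f_1(w) \sim 0$,
and likewise $f_2(z)f_2(w) \sim 0$. By Wick's theorem,
\begin{equation*}
\bar f_i(z)(\be_iE)(w) \sim
\kappa_i\Big(\frac{E(w)}{(z-w)^2} - \frac{2(\vep_iE)(w)}{z-w}\Big).
\end{equation*}
Since $\partial E = -2(\vep_1+\vep_2)E$, the case $i=2$ gives
\begin{equation*}
(\be_2E)(z)\bar f_2(w) \sim
\kappa_2\Big(\frac{E(w)}{(z-w)^2} - \frac{2(\vep_1E)(w)}{z-w}\Big).
\end{equation*}
The two contributions to $f_1(z)f_2(w)$ therefore cancel. Finally,
\eqref{eq:sug} follows from
$\om^i = \frac{t_i}{2}\big(e_i(-1)f_i + f_i(-1)e_i +
\frac12h_i(-1)h_i\big)$.
\end{proof}

Let $\g \cong sl_2 \op sl_2$ be the span of the $e_i$, $h_i$, $f_i$. It
acts by zero modes. A vector is called \emph{primary} if it is
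annihilated by $x(n)$ for all $x \in \g$ and $n>0$. Set
$L^i(0) = \om^i_{(1)}$. By the Sugawara formula, on a simple
$\g$-module of highest weight $(a_1,a_2)$ consisting of primary vectors
we have
\begin{equation}\label{eq:casimir}
L^i(0) = t_i\,a_i(a_i+2)/4, \qquad i=1,2.
\end{equation}

\subsection{The subalgebra of integrable vectors}
The joint eigenspaces of $L(0)$, $h_1(0)$, $h_2(0)$ in $F$ are finite
dimensional and are stable under the commuting operators $L^1(0)$,
$L^2(0)$. By \eqref{eq:sug}, $L^i(0) - \bar\om^i_{(1)}$ maps $F^j$ into
$F^{j-2}$. The operator $\bar\om^i_{(1)}$ acts on a monomial of $F^j$
as $t_ij(j+2)/4 + N_i$, where $N_i \in \N$ is the total weight of its
factors \eqref{eq:osc} with index $i$.

The \emph{leading term} of $0 \ne w \in F$ is its nonzero component in
$F^j$ with $j$ maximal. If $w$ is a joint generalized eigenvector of
the $L^i(0)$, then its leading term is a joint eigenvector of the
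$\bar\om^i_{(1)}$ with the same eigenvalues.

\begin{lem}\label{lem:leading}
Let $0 \ne w \in F$ be a joint generalized eigenvector of $L^1(0)$,
$L^2(0)$ with eigenvalues $t_ia_i(a_i+2)/4 - n_i$, where
$a_i, n_i \in \N$. Then $n_1 = n_2 = 0$ and $a_1 = a_2$. With $m = a_1$,
the leading term of $w$ lies in $\C[\ga_1,\ga_2]\ee^{m\mu}$ or in
$\C[\ga_1,\ga_2]\ee^{-(m+2)\mu}$.
\end{lem}

\begin{proof}
For a monomial in the leading term we have
$t_ij(j+2)/4 + N_i = t_ia_i(a_i+2)/4 - n_i$. Since $t_i \notin \Q$, it
follows that $j(j+2) = a_i(a_i+2)$ and $N_i = -n_i$ for $i=1,2$.
\end{proof}

For $m \in \N$, let $B_m$ be the joint generalized eigenspace with
eigenvalues $t_im(m+2)/4$, and let $\bv^m$ be the component of
$\ee^{m\mu}$ in $B_m$. Then $\bv^m$ has weight $m(m+2)$ and
$(h_1,h_2)$-weight $(m,m)$, and
\begin{equation}\label{eq:vm}
\bv^m \in \ee^{m\mu} + F^{m-2} + F^{m-4} + \cdots.
\end{equation}

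\begin{lem}\label{lem:vm}
$(1)$ Every vector of $(h_1,h_2)$-weight $(m,m)$ in $B_m$ is a multiple
of $\bv^m$. In particular, $\bv^0 = \1$.

$(2)$ $\bv^m$ is primary and $e_i(0)\bv^m = f_i(0)^{m+1}\bv^m = 0$ for
$i=1,2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:leading}, the leading term of a nonzero vector as in
(1) is a multiple of $\ee^{m\mu}$. Subtracting a multiple of $\bv^m$,
we obtain (1).

If $x$ is in the $i$-th factor of $\g$, then $x(n)$ lowers the
eigenvalue of $L^i(0)$ by $n$ and preserves the other one. So
$x(n)\bv^m = 0$ for $n>0$ by Lemma \ref{lem:leading}. The same lemma
shows that all $h_i$-weights in $B_m$ are at most $m$, whence
$e_i(0)\bv^m = 0$. The vector $w = f_1(0)^{m+1}\bv^m \in B_m$ has
$h_2$-weight $m$. If it were nonzero, its leading term would therefore
lie in $F^m$. But its component in $F^m$ is
$\bar f_1(0)^{m+1}\ee^{m\mu}$, which vanishes by \eqref{eq:fbar}. Thus
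$w=0$. The argument for $f_2$ is the same.
\end{proof}

We now define
\begin{equation*}
V = V(t) = \{ v \in F \,|\, f_1(0)^nv = f_2(0)^nv = 0
\text{ for } n \gg 0\}.
\end{equation*}
Since the $f_i(0)$ are derivations, $V$ is a vertex subalgebra of $F$.
It contains $\g$, $\om$, and all $\bv^m$. The $e_i(0)$ are locally
nilpotent on $F$, so $V$ is a sum of finite dimensional $\g$-modules.
Let $M^m$ be the $\hat\g$-submodule generated by $\bv^m$, and let
$P = U(\g)\bv^1 \cong \C^2 \ot \C^2$. The elements of $P$ are primary
of weight $3$.

\begin{prop}\label{prop:structure}
$(1)$ $V = \sum_{m \ge 0}M^m$. Thus $V$ is a vertex operator algebra of
CFT type with $V_1 = \g$ and $L(1)V_1 = 0$.

$(2)$ The space of primary vectors of $V$ is $\op_{m \ge 0}U(\g)\bv^m$.

$(3)$ $V$ is strongly generated by the ten dimensional space $\g \op P$.
\end{prop}

\begin{proof}
Suppose that $V' = \sum_m M^m$ is not $V$. The weights of $F$ are at
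least $-1$, so $V/V'$ contains a nonzero primary $\g$-highest weight
vector, say of highest weight $(a_1,a_2) \in \N^2$. Lift it to a joint
generalized eigenvector of the $L^i(0)$ with the same
$(h_1,h_2)$-weight. By \eqref{eq:casimir} and Lemmas \ref{lem:leading}
and \ref{lem:vm}, the lift is a multiple of some $\bv^m$. This
contradiction proves $V = V'$. The same argument applied in $V$ proves
(2). Each $M^m$ has finite dimensional weight spaces and smallest
weight $m(m+2)$, so (1) holds.

Let $S$ be the span of the vectors
$u^1_{(-n_1)}\cdots u^p_{(-n_p)}\1$ with $u^j \in \g \op P$ and
$n_j \ge 1$. It is stable under $x(n)$ for $x \in \g$ and $n \le 0$.
Hence $M^m \subset S$ as soon as $\bv^m \in S$. Assume that
$M^0,\ldots,M^m \subset S$. The vector $\bv^1_{(-2m-1)}\bv^m \in S$ has
leading term $\ee^{(m+1)\mu}$ and the same weight and
$(h_1,h_2)$-weight as $\bv^{m+1}$. Since $M^j \subset \op_{l \le j}F^l$,
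it is congruent to $\bv^{m+1}$ modulo $M^0 + \cdots + M^m$. Now (3)
follows by induction.
\end{proof}

\begin{rmk}
Weyl modules at irrational level are simple. Hence
$V \cong \op_{m \ge 0}V^{k_1}(m) \ot V^{k_2}(m)$ as a $\hat\g$-module,
where $V^k(m)$ is the Weyl module of level $k$ and highest weight $m$.
This is the form in which the kernel algebras appear in \cite{CG, Mo}.
Comparing levels, we see that $V(t) \cong V(t')$ only if $t'=t$ or
$t' = 4-t$.
\end{rmk}

The next lemma is the point where the difference between $f_i$ and
$\bar f_i$ is essential. For $\psi \in P$ we write
$\psi(n) = \psi_{(n+2)}$. This operator lowers the weight by $n$, and
\eqref{eq:comm} gives
\begin{equation}\label{eq:xpsi}
[x(l),\psi(n)] = (x(0)\psi)(l+n), \qquad x \in \g.
\end{equation}

\begin{lem}\label{lem:pairing}
There are $\psi,\psi' \in P$ such that $\psi_{(5)}\psi' = \1$.
\end{lem}

\begin{proof}
Let $\varphi = \bv^1$ and let $F_{-1} = \C[\ga_1,\ga_2]\ee^{-\mu}$ be
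the subspace of $F$ of smallest weight. We claim that
\begin{equation*}
\varphi(-1)(\ga_2\ee^{-\mu}) = \ga_2, \qquad
\varphi(1)E = \ee^{-\mu}.
\end{equation*}
The leading term $\ee^\mu$ of $\varphi$ contributes the right hand
sides. By \eqref{eq:vm}, the other terms contribute to the first
equation a vector of weight $0$ and $h_1$-weight $0$ in
$\op_{j \le -2}F^j$, and to the second a vector of weight $-1$ in
$\op_{j \le -3}F^j$. Both vectors must be zero, which proves the claim.

The space $P(-1)F_{-1}$ is $\g$-stable by \eqref{eq:xpsi} and contains
$\ga_2$. So it contains $f_1(0)\ga_2 = \kappa_1E$. Thus
$\varphi(1)P(-1)F_{-1} \ne 0$, whereas $\varphi(1)F_{-1} = 0$. By
\eqref{eq:comm}, it follows that
$X_n = \spn\{\psi_{(n)}\psi' \,|\, \psi,\psi' \in P\}$ is nonzero for
some $n \ge 0$.

Take the largest such $n$. By \eqref{eq:xpsi}, $X_n$ consists of
primary vectors of weight $5-n$. They lie in $\op_{j \in 2\Z}F^j$ by
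\eqref{eq:vm}. Proposition \ref{prop:structure}(2) then shows that
$5-n = m(m+2)$ with $m \in \N$ even. Hence $n=5$ and $X_5 = \C\1$.
\end{proof}

The action of $\g$ on $V$ integrates to an action of
$SL_2(\C) \times SL_2(\C)$ by automorphisms. Let $\theta$ be the image
of $(-1,1)$. It acts on $M^m$ as $(-1)^m$.

\begin{cor}
$\Aut(V) = (SL_2(\C) \times SL_2(\C))/\{\pm(1,1)\} \cong SO_4(\C)$. Its
center is $\{1,\theta\}$.
\end{cor}

\begin{proof}
As $k_1 \ne k_2$, an automorphism preserves each simple factor of $\g$.
Modulo $SL_2(\C) \times SL_2(\C)$ we may assume that it fixes $\g$
pointwise. By Proposition \ref{prop:structure}(2) it then acts on $P$
as a scalar, which is $\pm1$ by Lemma \ref{lem:pairing}. Since
$\g \op P$ generates $V$, the assertion follows.
\end{proof}

\section{Classification of simple modules}
For $\psi$, $\psi'$ as in Lemma \ref{lem:pairing}, formula
\eqref{eq:comm} reads
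\begin{equation}\label{eq:poly}
[\psi(m),\psi'(-m)] = \binom{m+2}{5}
+ \sum_{i=0}^4\binom{m+2}{i}(\psi_{(i)}\psi')_{(4-i)}.
\end{equation}
Applied to a nonzero vector, the right hand side is a polynomial in $m$
of degree exactly $5$. So it vanishes for at most five values of $m$.

\begin{lem}\label{lem:top}
Let $g \in \{1,\theta\}$ and let $M$ be a weak $g$-twisted $V$-module.
Suppose that $U \subset M$ is a finite dimensional simple $\g$-module
which consists of primary vectors, and that $P(n)U = 0$ for all $n>0$.
Then $g=1$ and $U$ is the trivial $\g$-module.
\end{lem}

\begin{proof}
The modes $\psi(m)$ are indexed by $m \in \Z$ if $g=1$ and by
$m \in 1/2+\Z$ if $g=\theta$. By \eqref{eq:poly}, not all of the spaces
$P(-m)U$ are zero. Let $m_0 \ge 0$ be minimal with
$U' = P(-m_0)U \ne 0$. By \eqref{eq:xpsi}, $U'$ consists of primary
vectors and is a quotient of the $\g$-module $P \ot U$.

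Let $(a_1,a_2)$ be the highest weight of $U$. A simple submodule of
$U'$ has highest weight $(a_1+\delta_1,a_2+\delta_2)$ with
$\delta_i = \pm1$. Put $p_i = 2\delta_i(a_i+1)+1$. Comparing the
weights of $U$ and $U'$ by \eqref{eq:casimir}, we obtain
\begin{equation*}
m_0 = \frac{t_1p_1+t_2p_2}{4} = \frac{t(p_1-p_2)}{4} + p_2.
\end{equation*}
Since $t \notin \Q$, we have $m_0 = p_1 = p_2$. In particular $m_0$ is
an integer, so $g=1$. Since $m_0 \ge 0$, we also have
$\delta_1 = \delta_2 = 1$, $a_1 = a_2$, and $m_0 = 2a_1+3$.

By the choice of $m_0$, the left hand side of \eqref{eq:poly}
annihilates $U$ for each of the $4a_1+5$ integers $m$ with $|m|<m_0$.
Therefore $a_1 = a_2 = 0$.
\end{proof}

\begin{thm}\label{thm:holo}
Let $N \ge 1$ and $W = V^{\ot N}$. Then $W$ is a simple, self-dual,
strongly finitely generated vertex operator algebra of CFT type, and
every ordinary $W$-module is a direct sum of copies of $W$.
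\end{thm}

\begin{proof}
Let $M \ne 0$ be an ordinary $W$-module and $\rho$ any lowest weight of
$M$. Apply Lemma \ref{lem:top} to each tensor factor of $W$ and to the
simple $\g$-submodules of $M_\rho$. We find that $x(n)M_\rho = 0$ for
all $x \in W_1$ and $n \ge 0$. The Sugawara formula now gives $\rho=0$
and $L(-1)M_0 = 0$.

In particular, every nonzero ordinary module has a nonzero vector of
weight $0$. A nonzero ideal of $W$ therefore contains $\1$, so $W$ is
simple. It is self-dual because $L(1)W_1 = 0$. Each nonzero $u \in M_0$
generates a submodule isomorphic to $W$, since $L(-1)u=0$. The quotient
of $M$ by the sum of these submodules has no nonzero vector of weight
$0$, so it is zero.
\end{proof}

The only fusion rule among simple ordinary modules is $W \times W = W$.
Thus $W$ is rational in the sense of \cite{HL}.

\section{Fixed point subalgebras}
Every element of finite order in $\Aut(V)$ is conjugate to
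\begin{equation}\label{eq:g}
g = \exp(2\pi\sqrt{-1}h(0)), \qquad h = \tfrac12(s_1h_1+s_2h_2),
\qquad s_1,s_2 \in [0,1] \cap \Q.
\end{equation}
The pairs $(s_1,s_2)$ and $(1-s_1,1-s_2)$ give conjugate elements. We
call an element of finite order \emph{mixed} if it acts nontrivially on
both simple factors of $\g$. For \eqref{eq:g} this means
$0<s_1,s_2<1$. Let $\tau$ be the mixed automorphism of order three with
$s_1=s_2=2/3$.

Recall that $r = t_1/t_2$. For $a \in \C$, the vector
$\lambda = a(\vep_1 - r\vep_2)$ satisfies $\la\lambda,\mu\ra = 0$ and
$\la\lambda,\lambda\ra/2 = ra^2$. Hence the monomials in \eqref{eq:osc}
applied to $\ee^{\lambda+j\mu}$, $j \in \Z$, form a basis of an
$F$-module $F(a)$. We regard $F(a)$ as a weak $V$-module.

Let $g$ be as in \eqref{eq:g}, and consider the weak $g$-twisted
$V$-module $F(a)^{(h)}$ of Theorem \ref{thm:Li}. In this module the
operators $\be_i(-n)$, $\vep_i(-n)$, $\ga_i(-n)$ raise the weight by
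\begin{equation}\label{eq:shifted}
n-s_i, \qquad n, \qquad n+s_i,
\end{equation}
respectively, and $\ee^{\lambda+j\mu}$ has weight
\begin{equation}\label{eq:rho}
\rho(a) + j^2 + \Big(2 - \frac{s_1+s_2}{2}\Big)j, \qquad
\rho(a) = ra^2 - \frac{(s_1-rs_2)a}{2} + d_h.
\end{equation}

\begin{lem}\label{lem:mixed}
If $g$ is mixed, then $F(a)^{(h)}$ is an ordinary $g$-twisted module.
Every complex number is its lowest weight for some $a \in \C$.
\end{lem}

\begin{proof}
For the operators \eqref{eq:osc}, the numbers \eqref{eq:shifted} are
positive and tend to infinity with $n$. By \eqref{eq:rho}, the weight
spaces are finite dimensional and the lowest weight is
$\rho(a) - 1 + (s_1+s_2)/2$, attained at $j=-1$. The polynomial $\rho$
is not constant, so it takes every complex value.
\end{proof}

\begin{lem}\label{lem:onesided}
Suppose that $g$ is neither central nor mixed. Then there are nonzero
ordinary $g$-twisted modules $N(a)$, $a \in \N$, such that no weight of
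$N(a)$ is a weight of $N(a')$ for $a \ne a'$.
\end{lem}

\begin{proof}
Up to conjugacy one of the $s_i$ is $0$ and the other lies strictly
between $0$ and $1$. We treat the case $s_1=0$. In the other case the
same proof applies with $\lambda = a(\vep_2 - r^{-1}\vep_1)$.

The vectors of $F(a)$ annihilated by a power of $f_1(0)$ form a
$V$-submodule, because $f_1(0)$ is locally nilpotent on $V$. Let $N(a)$
be the corresponding submodule of $F(a)^{(h)}$. Since
$\la\lambda,\mu\ra=0$, the series $Y(\be_2E,z)\ga_1^n\ee^\lambda$ has
no negative power of $z$. Thus $f_1(0)$ agrees with $\bar f_1(0)$ on
$\C[\ga_1]\ee^\lambda$. For $a \in \N$, \eqref{eq:fbar} gives
$f_1(0)^{a+1}\ee^\lambda = 0$, so that $N(a) \ne 0$.

Let $X$ be a weight space of $F(a)^{(h)}$. Among the operators
\eqref{eq:osc}, only $\ga_1(0)$ fails to raise the weight. Hence the
$h_1$-weights on $X$ are bounded above and have finite multiplicities.
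The first factor of $\g$ acts locally finitely on $X \cap N(a)$, so the
$h_1$-weights of $X \cap N(a)$ are symmetric about $0$. It follows that
$X \cap N(a)$ is finite dimensional. By \eqref{eq:shifted} and
\eqref{eq:rho}, the weights of $N(a)$ differ from $\rho(a)$ by rational
numbers which are bounded below. Thus $N(a)$ is ordinary. Finally,
$\rho(a) = r(a^2+s_2a/2)+d_h$ with $r \notin \Q$. So the cosets
$\rho(a)+\Q$, $a \in \N$, are distinct.
\end{proof}

\begin{thm}\label{thm:twisted}
Let $g \ne 1$ be an automorphism of $V$ of finite order. If $g=\theta$,
there is no nonzero ordinary $g$-twisted $V$-module. Otherwise there
are infinitely many inequivalent simple ones, and uncountably many if
$g$ is mixed.
\end{thm}

\begin{proof}
For $g=\theta$, apply Lemma \ref{lem:top} to a lowest weight space. The
other assertions follow from Lemmas \ref{lem:subquotient},
\ref{lem:mixed} and \ref{lem:onesided}.
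\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite subgroup of $\Aut(V)$.

$(1)$ If $G \not\subset \{1,\theta\}$, then $V^G$ has infinitely many
inequivalent simple ordinary modules.

$(2)$ If $G$ contains a mixed element, then every complex number is the
lowest weight of a simple ordinary $V^G$-module.

$(3)$ If $G$ is generated by a mixed element, then $V^G$ has an
ordinary module which is not semisimple.

In particular, all three conclusions hold for $V^\tau$.
\end{thm}

\begin{proof}
After conjugating $G$, we may assume that the element $g \in G$ under
consideration has the form \eqref{eq:g}. Restrict the modules of Lemmas
\ref{lem:mixed} and \ref{lem:onesided} to $V^G$ and apply Lemma
\ref{lem:subquotient} to $V^G$. This proves (1) and (2).

Let $G = \la g \ra$ with $g$ mixed of order $T$. By Lemma
\ref{lem:mixed} with $a=0$, $F^{(h)}$ is an ordinary $V^G$-module. Since
$h \in V^G$, both $\Delta(z)$ and its inverse map $V^G$ into
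$V^G[z,z^{-1}]$. Hence $F^{(h)}$ and $F$ have the same $V^G$-submodules.
If $F^{(h)}$ were semisimple, there would be a homomorphism of weak
$V^G$-modules $\pi : F \to V^G$ with $\pi(\1) = \1$.

The map $\pi$ commutes with $L(0)$ and $h_1(0)$. The vector $\ga_1^T$
has weight $0$ and $h_1$-weight $-2T$, and $V_0 = \C\1$. So
$\pi(\ga_1^T) = 0$. On the other hand, $u = e_1(-1)^T\1 = \be_1^T$
belongs to $V^G$ and $u_{(T-1)}\ga_1^T = T!\,\1$. Thus $\pi(\1)=0$,
which is a contradiction.
\end{proof}

\begin{cor}
Let $G$ be any nontrivial finite group. Then $G$ acts faithfully on
some $W = V^{\ot N}$ in such a way that every complex number is the
lowest weight of a simple ordinary $W^G$-module, although every
ordinary $W$-module is a direct sum of copies of $W$.
\end{cor}

\begin{proof}
Let $C = \la x \ra \subset G$ be of prime order $p$. Let $x$ act on $V$
by \eqref{eq:g} with $s_1=s_2=1/p$. This automorphism has order $p$ and
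its nontrivial powers are mixed. A choice of coset representatives
embeds $G$ in $C \wr S_N$ with $N = [G:C]$, and so gives a faithful
action on $W = V^{\ot N}$.

The element $x$ permutes the tensor factors in cycles of length $1$ or
$p$, and at least one cycle has length $1$. On such a factor it acts as
a mixed automorphism. On the factors of a cycle of length $p$ it is
conjugate to the cyclic permutation, because $x^p=1$. The cyclic
permutation of $V^{\ot p}$ has a simple ordinary twisted module by
\cite{BDM}. Take the tensor product of these modules with modules given
by Lemma \ref{lem:mixed}. We obtain an ordinary $x$-twisted $W$-module
with any prescribed lowest weight. The assertion follows from Lemma
\ref{lem:subquotient} and Theorem \ref{thm:holo}.
\end{proof}

\begin{rmk}
If a simple vertex operator algebra of CFT type is quasi-lisse, then so
are its fixed point subalgebras by finite groups \cite{R}, and these
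have finitely many simple ordinary modules \cite{AK}. Theorem
\ref{thm:main} shows that the quasi-lisse hypothesis in this statement
cannot be replaced by finiteness and semisimplicity of the category of
ordinary modules. In particular, $V(t)$ is not quasi-lisse.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AK}
T. Arakawa and K. Kawasetsu, Quasi-lisse vertex algebras and modular
linear differential equations, in: \emph{Lie Groups, Geometry, and
Representation Theory}, Progr. Math. {\bfseries 326}, Birkh\"auser,
2018, 41--57.

\bibitem{BDM}
K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product
vertex operator algebras associated to permutation groups,
\emph{Comm. Math. Phys.} {\bfseries 227} (2002), 349--384.

\bibitem{CM}
S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator
subalgebras, arXiv:1603.05645.

\bibitem{CG}
T. Creutzig and D. Gaiotto, Vertex algebras for S-duality,
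\emph{Comm. Math. Phys.} {\bfseries 379} (2020), 785--845.

\bibitem{CKM}
T. Creutzig, S. Kanade and R. McRae, Gluing vertex algebras,
\emph{Adv. Math.} {\bfseries 396} (2022), 108174.

\bibitem{DVVV}
R. Dijkgraaf, C. Vafa, E. Verlinde and H. Verlinde, The operator
algebra of orbifold models, \emph{Comm. Math. Phys.} {\bfseries 123}
(1989), 485--526.

\bibitem{DLM1}
C. Dong, H.S. Li and G. Mason, Twisted representations of vertex
operator algebras, \emph{Math. Ann.} {\bfseries 310} (1998), 571--600.

\bibitem{DLM2}
C. Dong, H.S. Li and G. Mason, Modular-invariance of trace functions in
orbifold theory and generalized moonshine, \emph{Comm. Math. Phys.}
{\bfseries 214} (2000), 1--56.

\bibitem{DM}
C. Dong and G. Mason, Nonabelian orbifolds and the boson-fermion
correspondence, \emph{Comm. Math. Phys.} {\bfseries 163} (1994),
523--559.

\bibitem{DRW}
C. Dong, L. Ren and H. Wang, Finite groups as full automorphism groups
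of holomorphic vertex operator algebras, arXiv:2612.41424.

\bibitem{FB}
E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves},
2nd ed., Math. Surveys Monogr. {\bfseries 88}, Amer. Math. Soc., 2004.

\bibitem{FLM}
I. B. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem{FS}
I. B. Frenkel and K. Styrkas, Modified regular representations of
affine and Virasoro algebras, VOA structure and semi-infinite
cohomology, \emph{Adv. Math.} {\bfseries 206} (2006), 57--111.

\bibitem{GS}
M. Gorelik and V. Serganova, Snowflake modules and Enright functor for
Kac--Moody superalgebras, \emph{Algebra Number Theory} {\bfseries 16}
(2022), 839--879.

\bibitem{HL}
Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module
categories for a vertex operator algebra, I, \emph{Selecta Math.
(N.S.)} {\bfseries 1} (1995), 699--756.

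\bibitem{LL}
J. Lepowsky and H.S. Li, \emph{Introduction to Vertex Operator Algebras
and their Representations}, Progr. Math. {\bfseries 227},
Birkh\"auser, 2004.

\bibitem{Li}
H.S. Li, Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules, \emph{Contemp. Math.}
{\bfseries 193} (1996), 203--236.

\bibitem{McR}
R. McRae, On rationality for $C_2$-cofinite vertex operator algebras,
arXiv:2108.01898.

\bibitem{Mi}
M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models,
\emph{Comm. Math. Phys.} {\bfseries 335} (2015), 1279--1286.

\bibitem{Mo}
Y. Moriwaki, Quantum coordinate ring in WZW model and affine vertex
algebra extensions, \emph{Selecta Math. (N.S.)} {\bfseries 28} (2022),
Paper No. 68.

\bibitem{R}
A. Riesen, Associated varieties of finite-group orbifolds,
arXiv:2611.03611.

\bibitem{TY}
K. Tanabe and H. Yamada, The fixed point subalgebra of a lattice vertex
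operator algebra by an automorphism of order three,
\emph{Pacific J. Math.} {\bfseries 230} (2007), 469--510.

\bibitem{W}
M. Wakimoto, Fock representations of the affine Lie algebra
$A_1^{(1)}$, \emph{Comm. Math. Phys.} {\bfseries 104} (1986), 605--609.

\bibitem{ZC}
\emph{Zhu's algebra and $C_2$-cofiniteness of vertex operator
algebras}, preprint, arXiv:2612.50767.
\end{thebibliography}
\end{document}
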